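\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{remark}[pro]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title{Riesz Capacity Ratios below the Newtonian Exponent\\
and Their High-Dimensional Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the largest possible ratio $\Cp_q(K)/\Cp_p(K)$ of two Riesz capacities of a compact set $K\subset\R^n$. Clark and Laugesen, extending a problem of P\'olya and Szeg\H{o}, conjectured that the ball is a maximizer whenever $0\le p<q<n$. We treat the exponents below the Newtonian one, where the maximum principle fails. For all $-2\le p<q\le n-2$ we prove that the optimal ratio lies between that of the ball of $\R^n$ and that of the ball of $\R^{n+1}$. The conjecture therefore holds in this whole range up to a factor $1+O(n^{-1}\log n)$, and we obtain the limit of the optimal ratio when the exponents grow proportionally to $n$. We do not prove the exact conjecture in a fixed dimension. The main ingredient is a sharp lower bound on the fluctuations of the distance between two charges coupled by a Gaussian kernel, valid for an arbitrary charge distribution.
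\end{abstract}

\tableofcontents

\section{Introduction}

We study a unit charge, distributed according to a compactly supported probability measure $\mu$ on $\R^n$, $n\ge2$, and interacting with itself through the Riesz kernel $|x-y|^{-q}$. It is convenient to express its energy as a length,
\begin{equation}\label{eq:R}
R_q(\mu)=
\begin{cases}
\displaystyle\Big(\iint |x-y|^{-q}\,d\mu(x)\,d\mu(y)\Big)^{-1/q} & \text{if } q\ne0,\\[8pt]
\displaystyle\exp\iint \log|x-y|\,d\mu(x)\,d\mu(y) & \text{if } q=0,
\end{cases}
\end{equation}
with $R_q(\mu)=0$ when the integral diverges. The \emph{Riesz capacity} of a nonempty compact set $K$ is
\begin{equation}\label{eq:cap}
\Cp_q(K)=\sup\{R_q(\mu):\ \mu \text{ is a probability measure on } K\}.
\end{equation}
The exponents $0$ and $n-2$ give the logarithmic and Newtonian capacities. We are interested in how much capacity a conductor can keep when the exponent is raised from $p$ to $q$, that is, in the numbers
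\begin{equation}\label{eq:Lambda}
\Lambda_n(p,q):=\sup_{K\subset\R^n}\frac{\Cp_q(K)}{\Cp_p(K)},
\qquad
b_n(p,q):=\frac{\Cp_q(B^n)}{\Cp_p(B^n)} .
\end{equation}
Here $B^n$ is the closed unit ball, and the supremum runs over compact sets with $\Cp_p(K)>0$. Jensen's inequality shows that $R_q(\mu)$ is nonincreasing in $q$, so that $b_n\le\Lambda_n\le1$.

The question goes back to P\'olya and Szeg\H{o} \cite{PS}, who conjectured in 1945 that $\Lambda_2(0,1)=b_2(0,1)=2/\pi$. Clark and Laugesen \cite{CL} placed it in a two-parameter family and conjectured that
\begin{equation}\label{eq:conj}
\Lambda_n(p,q)=b_n(p,q)\qquad\text{for all } 0\le p<q<n .
\end{equation}
At its ends this family contains isodiametric problems ($p\to-\infty$) and Watanabe's theorem \cite{Wat} that balls minimize capacity for given volume ($q\to n$). For negative exponents the ball is not always optimal, see \cite{CL,Fan}. There has been recent progress on the pair $(p,q)=(n-2,n-1)$: a conditional result is given in \cite{CL2} and a proof in \cite{Deng}. The preprint \cite{X}, which we have not been able to consult, is also devoted to the P\'olya--Szeg\H{o} problem.

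For exponents in $[n-2,n)$, the equilibrium potential solves a Dirichlet problem for the Laplacian or a fractional Laplacian, and obeys a maximum principle. Below $n-2$ the operator has order larger than two and this is lost, even for the ball, whose potential is strictly larger at the center than on the boundary. In high dimension this range contains almost all the exponents in \eqref{eq:conj}. For $0\le p<q<n-2$ we know of no upper bound in the literature other than $\Lambda_n\le1$.

\medskip

Our main result is that the conjecture holds there \emph{up to one dimension}:
\begin{equation}\label{eq:main}
\boxed{\ b_n(p,q)\ \le\ \Lambda_n(p,q)\ \le\ b_{n+1}(p,q)\qquad\text{for all } -2\le p<q\le n-2.\ }
\end{equation}
For instance $0.927<\Lambda_3(0,\frac12)<0.964$ and $0.915<\Lambda_{100}(0,50)<0.918$. The two sides of \eqref{eq:main} merge as $n\to\infty$, uniformly in the exponents, and this solves the optimization problem in the high-dimensional limit. We stress that \eqref{eq:conj} itself is not proved here. Remark~\ref{rem:gap} explains why our argument cannot recover the last dimension.

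Let us describe the mechanism. A Riesz kernel is a superposition of Gaussian kernels of all widths, and the exponent only determines how the widths are weighted. It is thus enough to show that the Gaussian energy of $\mu$ and that of a sphere cross at most once as the width varies. This is a question about the variance of $|x-y|^2$ when the pair $(x,y)$ is weighted by the kernel. To bound this variance from below we smear each charge into a Gaussian cloud, which turns the energy into the integral of a square. The integration variable can be read as a random midpoint of the two charges, and given this midpoint the charges are independent.

Several ingredients are classical. The superposition of Gaussians is that of Schoenberg \cite{Sch}, and the random midpoint is the midpoint of a Brownian bridge, as in the Schr\"odinger problem \cite{Leo}. We use the orthogonal decomposition of Hoeffding \cite{Hoe} and Gaussian integration by parts \cite{Nua}. The dimension enters through the inequality $\tr C^2\ge(\tr C)^2/n$, as in Villani's proof \cite{Vil} of the concavity of entropy power. Comparing moments through a single sign change is also a standard device, see e.g.\ \cite{NP}. To our knowledge the fluctuation inequality, Theorem~\ref{th:fluct} below, is new.

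\section{Statement of main results}

We denote by $\sigma_D$ the uniform probability measure on the unit sphere $S^D\subset\R^{D+1}$, and set $s_D(q)=R_q(\sigma_D)$. Under $\sigma_D\otimes\sigma_D$ the variable $|x-y|^2/4$ has the law $\mathrm{Beta}(D/2,D/2)$. Hence, for $q<D$,
\begin{equation}\label{eq:s}
s_D(q)^{-q}=2^{-q}\,\frac{\Gamma(D)\,\Gamma(\frac{D-q}2)}{\Gamma(\frac D2)\,\Gamma(D-\frac q2)} ,
\end{equation}
the value at $q=0$ being obtained by continuity. We also use \eqref{eq:s} for real $D>0$.

The only fact from potential theory that we need is that the uniform measure on the boundary is an equilibrium measure of the ball up to the Newtonian exponent:
\begin{equation}\label{eq:ball}
\Cp_q(B^n)=s_{n-1}(q)\qquad\text{for } n\ge2,\quad -2\le q\le n-2,
\end{equation}
see \cite[Section 4.6]{BHS} and \cite[Appendix A]{CL1}.

\subsection{Main results: capacity ratios}

\begin{theo}[\textbf{The ball is optimal up to one dimension}]\label{th:cap}\mbox{}\\
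Let $n\ge2$ and $-2\le p<q\le n-1$. Every nonempty compact set $K\subset\R^n$ satisfies
\[
\Cp_q(K)\le b_{n+1}(p,q)\,\Cp_p(K).
\]
\end{theo}

No regularity, convexity or connectedness is assumed. To state the consequences in high dimension, define for $-1\le\theta\le1$ the continuous function
\begin{equation}\label{eq:c}
c(\theta)=\exp\Big(\frac12\int_0^1\log\frac{4(1-t\theta)}{2-t\theta}\,dt\Big).
\end{equation}
One has $c(0)=\sqrt2$, $c(1)=1$, and in between
\[
c(\theta)=\sqrt2\,\left(\frac{(1-\theta/2)^{2-\theta}}{(1-\theta)^{1-\theta}}\right)^{1/(2\theta)} .
\]

\begin{coro}[\textbf{Asymptotic optimality of the ball}]\label{co:limit}\mbox{}\\
Let $n\ge3$ and $-2\le p<q\le n-2$, and write $q_+=\max(q,0)$. Then
\begin{equation}\label{eq:error}
0\le\log\frac{\Lambda_n(p,q)}{b_n(p,q)}\le
\min\left\{\frac{5\log(n-1)}{2(n-2)},\ \frac{5(q-p)}{4(n-1-q_+)^2}\right\}.
\end{equation}
Moreover, if $-2\le p_n<q_n\le n-2$ with $p_n/n\to\theta_1$ and $q_n/n\to\theta_2$, then
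\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\Lambda_n(p_n,q_n)=\frac{c(\theta_2)}{c(\theta_1)} .
\end{equation}
\end{coro}

\subsection{Main results: arbitrary charge distributions}

Theorem~\ref{th:cap} follows from a statement in which no equilibrium condition appears. It improves Jensen's inequality by an amount that depends only on the dimension.

\begin{theo}[\textbf{Monotonicity of normalized Riesz energies}]\label{th:mono}\mbox{}\\
Let $n\ge2$ and let $\mu$ be a compactly supported probability measure on $\R^n$. Then
\[
q\longmapsto \frac{R_q(\mu)}{s_n(q)}
\]
is nonincreasing on $[-2,n)$.
\end{theo}

\begin{remark}[\textbf{The remaining gap}]\label{rem:gap}\mbox{}\\
\upshape The dimension of the comparison sphere in Theorem~\ref{th:mono} is optimal. Indeed, let $\mu$ be the uniform measure on $B^n$ and $0<D<n$. Then $R_D(\mu)>0$ while $s_D(q)\to0$ as $q\uparrow D$, so $R_q(\mu)/s_D(q)$ is not nonincreasing. For $D=n-1$ the failure already occurs in the range of \eqref{eq:main}: when $n=3$,
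\[
\frac{R_1(\mu)}{R_{-2}(\mu)}=\Big(\frac56\Big)^{3/2}>\frac1{\sqrt2}=\frac{s_2(1)}{s_2(-2)} .
\]
A proof of \eqref{eq:conj} in this range must therefore use that the charge is in equilibrium.
\end{remark}

\subsection{The fluctuation inequality}

Let $\mu$ be a nonzero finite positive measure on $\R^n$. By the \emph{Gaussian pair} of $\mu$ we mean the random couple $(x,y)$ whose law is proportional to
\[
e^{-|x-y|^2/2}\,d\mu(x)\,d\mu(y).
\]
We set
\begin{equation}\label{eq:uw}
u=\frac{|x-y|^2}2,\qquad w=\frac2n\,\E u,\qquad
\Theta(w)=\frac{w^2}{w^2+(2-w)^2}.
\end{equation}

\begin{theo}[\textbf{Fluctuations of a Gaussian pair}]\label{th:fluct}\mbox{}\\
Assume that $\mu$ is not concentrated at one point. Then $0<w<1$, and for every function $\phi$ with $\E\,\phi(x)^2<\infty$,
\begin{equation}\label{eq:fluct}
\Var\big(u-\phi(x)-\phi(y)\big)\ \ge\ n\,\Theta(w).
\end{equation}
For every $n$ and every $w\in(0,1)$, equality is attained by an isotropic Gaussian measure $\mu$ and a multiple $\phi$ of $|x|^2$.
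\end{theo}

Only the case $\phi=0$ is needed for capacities. The general case has the same proof, and it is the one in which the inequality is attained.

\subsection{Organization of the paper}

In Section~\ref{sec:smear} we smear the charges and prove Theorem~\ref{th:fluct}. In Section~\ref{sec:sphere} we show that the sphere $S^n$, which does not fit in $\R^n$, satisfies the reverse of \eqref{eq:fluct} at every scale. In Section~\ref{sec:compare} these two bounds yield the single crossing of Gaussian energies, and we deduce Theorems~\ref{th:mono} and~\ref{th:cap}. Corollary~\ref{co:limit} is proved in Section~\ref{sec:large}.

\section{Smeared charges and the lower bound on fluctuations}\label{sec:smear}

Throughout this section $\mu$ is as in Theorem~\ref{th:fluct}, $(x,y)$ is its Gaussian pair, and
\[
\eta=1-w .
\]

\subsection{The random midpoint}

Let $N$ be a standard Gaussian vector of $\R^n$, independent of $(x,y)$, and set
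\[
z=\frac{x+y}2+\frac N2 .
\]
Since
\[
|z-x|^2+|z-y|^2=2\Big|z-\frac{x+y}2\Big|^2+\frac{|x-y|^2}2,
\]
the law of $(x,y,z)$ is proportional to
\begin{equation}\label{eq:joint}
e^{-|z-x|^2}\,e^{-|z-y|^2}\,d\mu(x)\,d\mu(y)\,dz .
\end{equation}
Thus $z$ has a density proportional to $f^2$, where
\[
f(z)=\int e^{-|z-x|^2}d\mu(x)
\]
is the smeared charge. Given $z$, the points $x$ and $y$ are independent and have the same law $f(z)^{-1}e^{-|z-x|^2}d\mu(x)$. We introduce
\[
b(z)=\E[x-z\mid z],\qquad C(z)=\mathrm{Cov}(x\mid z),\qquad
\xi=x-z-b(z),\qquad \xi'=y-z-b(z).
\]
Given $z$, the vectors $\xi$ and $\xi'$ are independent and centered, with covariance matrix $C(z)$. Moreover
\begin{equation}\label{eq:xi}
x-y=\xi-\xi',\qquad N=-(\xi+\xi'+2b).
\end{equation}
The vector $x-z=(x-y-N)/2$ has moments of all orders. By the conditional Jensen inequality, so do $b$, $C$, $\xi$ and $\xi'$.

\begin{lem}[\textbf{Conditional mean and covariance}]\label{lem:mid}\mbox{}\\
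The field $b$ is smooth and $\nabla b=2C-I$. We have
\begin{equation}\label{eq:first}
\E\tr C=\frac{nw}2,\qquad \E|b|^2=\frac{n\eta}4,
\end{equation}
and $0<w<1$. Finally,
\begin{equation}\label{eq:delta}
\E\tr C^2=\gamma+\delta,\qquad\text{where}\quad
\gamma:=\frac{nw^2}4,\quad \delta:=\E\tr\Big(C-\frac w2I\Big)^2\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Differentiation under the integral sign gives $b=\frac12\nabla\log f$ and $\nabla b=2C-I$. By \eqref{eq:xi} and conditional independence,
\[
nw=\E|x-y|^2=2\,\E\tr C,\qquad n=\E|N|^2=2\,\E\tr C+4\,\E|b|^2,
\]
which is \eqref{eq:first}. We have $w>0$ because $\mu$ is not concentrated at one point. The function $f$ is positive and integrable, hence nonconstant. So $b$ does not vanish identically and $w<1$. Expanding the square in the definition of $\delta$ gives \eqref{eq:delta}.
\end{proof}

\subsection{Three test variables}

We recall two formulae of Gaussian integration by parts \cite[Section 1.3]{Nua}. Let $V:\R^n\to\R^n$ be smooth, with $V(N)$ and $\nabla V(N)$ square integrable, and let $\partial^*V=N\cdot V(N)-\dive V(N)$. Then, for every polynomial $F$,
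\begin{equation}\label{eq:ipp}
\E[F(N)\,\partial^*V]=\E[\nabla F\cdot V],\qquad
\E(\partial^*V)^2=\E|V|^2+\E\tr\big((\nabla V)^2\big).
\end{equation}
We will test $u$ against a combination of
\[
P=\xi\cdot\xi',\qquad G=|N|^2-n,\qquad H=N\cdot b(z)-\tfrac12\dive b(z).
\]

\begin{lem}[\textbf{Covariances of the test variables}]\label{lem:cov}\mbox{}\\
The variables $P,G,H$ are centered. With $U=u-\phi(x)-\phi(y)$ we have
\begin{equation}\label{eq:covU}
\E[UP]=-(\gamma+\delta),\qquad \E[UG]=\E[UH]=0 .
\end{equation}
Moreover
\begin{align}
\E P^2&=\gamma+\delta, & \E G^2&=2n, & \E H^2&=\frac n4\,\eta(1+\eta)+\delta,\label{eq:var}\\
\E[PG]&=2(\gamma+\delta), & \E[PH]&=0, & \E[GH]&=-n\eta .\label{eq:cross}
\end{align}
\end{lem}

\begin{proof}
{\it Step 1: conditioning on the midpoint.} Conditional independence gives
\[
\E[P\mid z,x]=\E[P\mid z,y]=0,\qquad \E P^2=\E\tr C^2=\gamma+\delta .
\]
Hence $P$ is orthogonal to the space $\mathcal S$ of sums of a square integrable function of $(z,x)$ and one of $(z,y)$. By \eqref{eq:xi},
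\[
U+P\in\mathcal S,\qquad G-2P\in\mathcal S,\qquad H\in\mathcal S .
\]
This gives the values of $\E[UP]$, $\E[PG]$ and $\E[PH]$.

\smallskip
\noindent{\it Step 2: conditioning on the pair.} As $N$ is independent of $(x,y)$, we have $\E[G\mid x,y]=0$ and $\E G^2=2n$. For fixed $(x,y)$ consider the vector field
\[
V(N)=b\Big(\frac{x+y}2+\frac N2\Big),\qquad \nabla V=C-\frac12I .
\]
It satisfies the assumptions of \eqref{eq:ipp} for almost every $(x,y)$, and $H=\partial^*V$. Taking $F=1$ gives $\E[H\mid x,y]=0$. Since $U$ depends only on $(x,y)$, this completes \eqref{eq:covU}.

Next we take $F(N)=|N|^2-n$ and use $\E[N\mid z]=-2b$. By \eqref{eq:first},
\[
\E[GH]=2\,\E[N\cdot b]=-4\,\E|b|^2=-n\eta .
\]
Finally, the second formula in \eqref{eq:ipp} and Lemma~\ref{lem:mid} give
\[
\E H^2=\E|b|^2+\E\tr\Big(C-\frac12I\Big)^2
=\frac{n\eta}4+\frac{nw^2}4+\delta-\frac{nw}2+\frac n4
=\frac n4(\eta+\eta^2)+\delta .\qedhere
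\]
\end{proof}

\subsection{Proof of Theorem \ref{th:fluct}}

{\it Step 1: the inequality.} We choose
\[
\Psi=-P+\alpha G+wH,\qquad \alpha=\frac{w(1+\eta)}4 .
\]
By Lemma~\ref{lem:cov}, $\Psi$ is centered, $\E[U\Psi]=\gamma+\delta$, and
\[
\E\Psi^2=(1-4\alpha)(\gamma+\delta)+2n\alpha^2-2\alpha wn\eta
+w^2\Big(\frac n4\eta(1+\eta)+\delta\Big).
\]
The coefficient of $\delta$ on the right-hand side is $1-4\alpha+w^2=1-2w+2w^2$. Since $\gamma=nw^2/4$ and $w=1-\eta$, the other terms add up to
\[
\gamma\Big(1-(1-\eta)(1+\eta)+\frac{(1+\eta)^2}2-2\eta(1+\eta)+\eta(1+\eta)\Big)
=\gamma\,\frac{1+\eta^2}2 .
\]
Put $\lambda=(1+\eta^2)/2=1-w+w^2/2$. Then $2\lambda-(1-2w+2w^2)=1-w^2\ge0$, so that
\[
\E\Psi^2\le\lambda(\gamma+2\delta)\le\frac\lambda\gamma\,(\gamma+\delta)^2 .
\]
The Cauchy--Schwarz inequality now yields
\[
\Var U\ge\frac{(\gamma+\delta)^2}{\E\Psi^2}\ge\frac\gamma\lambda
=\frac{nw^2}{4-4w+2w^2}=n\,\Theta(w).
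\]

\noindent{\it Step 2: the case of equality.} Let $d\mu=e^{-a|x|^2/2}dx$ with $a>0$. The couples $(x_i,y_i)$ are then independent centered Gaussian vectors, with correlation $\rho=1/(1+a)$ and variances $\tau=\rho/(1-\rho^2)$. Hence $w=2\tau(1-\rho)=2\rho/(1+\rho)$, which takes every value in $(0,1)$. We have
\[
\Var(x_iy_i)=\tau^2(1+\rho^2),\qquad
\Var(x_i^2+y_i^2)=4\tau^2(1+\rho^2),\qquad
\mathrm{Cov}(x_iy_i,\,x_i^2+y_i^2)=4\rho\tau^2 .
\]
The minimum of the left-hand side of \eqref{eq:fluct} over multiples $\phi$ of $|x|^2$ is therefore
\[
n\tau^2\Big(1+\rho^2-\frac{4\rho^2}{1+\rho^2}\Big)=\frac{n\rho^2}{1+\rho^2}=n\,\Theta(w),
\]
because $\rho=w/(2-w)$.\hfill\qed

\section{Upper bound on fluctuations for the sphere}\label{sec:sphere}

We now let the width of the kernel vary. For a compactly supported probability measure $\nu$ on any Euclidean space and $\kappa>0$, we define the Gaussian energy
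\[
Z_\nu(\kappa)=\iint e^{-\kappa|x-y|^2/2}\,d\nu(x)\,d\nu(y).
\]
Let $(x,y)$ have the law $Z_\nu(\kappa)^{-1}e^{-\kappa|x-y|^2/2}\,d\nu(x)\,d\nu(y)$, let $u=\kappa|x-y|^2/2$, and set
\[
w_\nu(\kappa)=\frac2n\,\E u,\qquad v_\nu(\kappa)=\frac1n\Var u .
\]
The normalization always uses the same integer $n\ge2$, whatever space $\nu$ lives in. A dot denotes the derivative $\kappa\,d/d\kappa$. Differentiating under the integral sign, we find
\begin{equation}\label{eq:flow}
\dot Z_\nu=-\frac n2\,w_\nu Z_\nu,\qquad \dot w_\nu=w_\nu-2v_\nu .
\end{equation}

If $\mu$ lives in $\R^n$ and is not a Dirac mass, we may apply Theorem~\ref{th:fluct}, with $\phi=0$, to its dilation by $\sqrt\kappa$. This gives
\begin{equation}\label{eq:lower}
v_\mu(\kappa)\ge\Theta(w_\mu(\kappa))\qquad\text{for all }\kappa>0 .
\end{equation}

\begin{pro}[\textbf{The reverse inequality for the $n$-sphere}]\label{pro:sphere}\mbox{}\\
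Let $n\ge2$ and let $\sigma$ be the uniform probability measure on a sphere of $\R^{n+1}$ of any positive radius. Then
\[
v_\sigma(\kappa)<\Theta(w_\sigma(\kappa))\qquad\text{for all }\kappa>0 .
\]
\end{pro}

This is an inequality for a ratio of modified Bessel functions, of the kind studied by Amos \cite{Amos}. We prove it directly by a barrier argument.

\begin{proof}
By scaling we may take radius one. We drop the index $\sigma$ and write $\eta=1-w$.

\smallskip
\noindent{\it Step 1: an algebraic relation.} The variable $u$ has a density proportional to
\[
e^{-u}\,u^{n/2-1}(2\kappa-u)^{n/2-1}\qquad\text{on }(0,2\kappa).
\]
This is the Gamma density of mean $n/2$, multiplied by a nonincreasing and nonconstant function on $(0,\infty)$. Hence $\E u<n/2$ and $0<\eta<1$. Integrating the derivative of $e^{-u}(u(2\kappa-u))^{n/2}$ over $(0,2\kappa)$ gives
\[
\E\big[n(\kappa-u)-u(2\kappa-u)\big]=0 .
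\]
With $m=\E u=n(1-\eta)/2$ this reads $\Var u=m(n-m)-\kappa(n-2m)$. Together with \eqref{eq:flow} we obtain
\begin{equation}\label{eq:system}
v=\frac n4(1-\eta^2)-\kappa\eta,\qquad \dot\eta=2v-1+\eta .
\end{equation}

\noindent{\it Step 2: small $\kappa$.} Here $u=\kappa(1-x\cdot y)$, and under $\sigma\otimes\sigma$ the product $x\cdot y$ has mean $0$ and variance $1/(n+1)$. As $\kappa\to0$ we thus have $w\sim2\kappa/n$ and
\[
v\sim\frac{\kappa^2}{n(n+1)},\qquad \Theta(w)\sim\frac{\kappa^2}{n^2} .
\]
So $v<\Theta(w)$ for small $\kappa$.

\smallskip
\noindent{\it Step 3: there is no first contact.} Suppose that $v=\Theta(w)$ at some $\kappa$, and take the smallest such $\kappa$. In terms of $\eta$,
\[
\Theta=\frac{(1-\eta)^2}{2(1+\eta^2)}=\frac12-\frac{\eta}{1+\eta^2},\qquad
\frac{d\Theta}{d\eta}=-\frac{1-\eta^2}{(1+\eta^2)^2}.
\]
At the contact point \eqref{eq:system} gives $\dot\eta=-\eta(1-\eta^2)/(1+\eta^2)$, and therefore
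\[
\dot\Theta=\frac{\eta(1-\eta^2)^2}{(1+\eta^2)^3}.
\]
Differentiating the first relation in \eqref{eq:system}, we find at the same point
\[
\dot v=-\Big(\frac n2\eta+\kappa\Big)\dot\eta-\kappa\eta
=\frac{2\eta^2}{1+\eta^2}\Big(\frac n4(1-\eta^2)-\kappa\eta\Big)
=\frac{2\eta^2}{1+\eta^2}\,v
=\frac{\eta^2(1-\eta)^2}{(1+\eta^2)^2}.
\]
Since $0<\eta<1$, it follows that
\[
\dot v-\dot\Theta=\frac{\eta(1-\eta)^2}{(1+\eta^2)^3}\Big(\eta(1+\eta^2)-(1+\eta)^2\Big)<0 .
\]
But $v-\Theta(w)$ is negative before the first contact, so its derivative there is nonnegative. This is a contradiction.
\end{proof}

\section{Comparison of energies: proofs of Theorems \ref{th:mono} and \ref{th:cap}}\label{sec:compare}

\subsection{Gaussian energies}

\begin{pro}[\textbf{Single crossing}]\label{pro:cross}\mbox{}\\
Let $\mu$ be a compactly supported probability measure on $\R^n$ which is not a Dirac mass, and let $\sigma$ be as in Proposition~\ref{pro:sphere}. There exists $\kappa_0\in[0,\infty]$ such that
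\[
Z_\mu<Z_\sigma\ \text{ on }(0,\kappa_0),\qquad Z_\mu>Z_\sigma\ \text{ on }(\kappa_0,\infty).
\]
\end{pro}

\begin{proof}
Let $h=w_\mu-w_\sigma$. At any zero of $h$, \eqref{eq:flow}, \eqref{eq:lower} and Proposition~\ref{pro:sphere} give
\[
\dot h=2(v_\sigma-v_\mu)<0 .
\]
Hence either $h$ has a constant strict sign, or it has exactly one zero, where it passes from positive to negative values.

The function $L=\log(Z_\mu/Z_\sigma)$ tends to $0$ as $\kappa\to0$, and $\dot L=-nh/2$. So $L$ is strictly increasing, or strictly decreasing, or strictly decreasing and then strictly increasing. The conclusion holds in each case.
\end{proof}

\subsection{Riesz energies}

To treat positive and negative exponents together, set
\[
g_q(r)=\frac{r^{-q}-1}q\quad(q\ne0),\qquad g_0(r)=-\log r .
\]
Each $g_q$ is strictly decreasing, and by \eqref{eq:R},
\begin{equation}\label{eq:gR}
\iint g_q(|x-y|)\,d\nu(x)\,d\nu(y)=g_q(R_q(\nu)).
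\end{equation}

\begin{lem}[\textbf{Superposition of Gaussian energies}]\label{lem:super}\mbox{}\\
Let $q>-2$, and let $\nu,\nu'$ be compactly supported probability measures with $R_q(\nu)>0$ and $R_q(\nu')>0$. Then
\[
g_q(R_q(\nu))-g_q(R_q(\nu'))=\frac1{2^{1+q/2}\,\Gamma(1+\frac q2)}
\int_0^\infty\big(Z_\nu(\kappa)-Z_{\nu'}(\kappa)\big)\kappa^{q/2-1}\,d\kappa,
\]
and the integral converges absolutely.
\end{lem}

\begin{proof}
For $r>0$ we have
\[
g_q(r)=\frac1{2^{1+q/2}\,\Gamma(1+\frac q2)}\int_0^\infty\big(e^{-\kappa r^2/2}-e^{-\kappa/2}\big)\kappa^{q/2-1}\,d\kappa ,
\]
since both sides vanish at $r=1$ and have derivative $-r^{-q-1}$. The formula extends to $r=0$ by monotone convergence.

For fixed $r$ the integrand has constant sign. Moreover $g_q(|x-y|)$ is bounded below on the supports and has a finite integral, so it is absolutely integrable. We may thus apply Fubini's theorem to $\nu\otimes\nu$ and to $\nu'\otimes\nu'$, subtract, and use \eqref{eq:gR}.
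\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mono}]
Let first $-2<p<q<n$. We must show that
\begin{equation}\label{eq:goal}
R_q(\mu)\le\frac{s_n(q)}{s_n(p)}\,R_p(\mu).
\end{equation}
We may assume $R_q(\mu)>0$. Then $\mu$ is not a Dirac mass and $R_p(\mu)\ge R_q(\mu)>0$.

Let $\sigma$ be the uniform measure on the sphere of $\R^{n+1}$ of radius $R_p(\mu)/s_n(p)$. Then $R_p(\sigma)=R_p(\mu)$, and $R_q(\sigma)$ is the right-hand side of \eqref{eq:goal}, which is positive because $q<n$. By Lemma~\ref{lem:super},
\begin{equation}\label{eq:zero}
\int_0^\infty(Z_\mu-Z_\sigma)\,\kappa^{p/2-1}\,d\kappa=0 .
\end{equation}
In particular the number $\kappa_0$ of Proposition~\ref{pro:cross} is neither $0$ nor $\infty$. Subtracting a multiple of \eqref{eq:zero}, we get
\[
\int_0^\infty(Z_\mu-Z_\sigma)\,\kappa^{q/2-1}\,d\kappa
=\int_0^\infty(Z_\mu-Z_\sigma)\Big(\kappa^{(q-p)/2}-\kappa_0^{(q-p)/2}\Big)\kappa^{p/2-1}\,d\kappa>0,
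\]
because the two factors in parentheses have the same sign. By Lemma~\ref{lem:super} again, $g_q(R_q(\mu))>g_q(R_q(\sigma))$. Since $g_q$ is decreasing, this proves \eqref{eq:goal}. The case $p=-2$ follows by letting $p\downarrow-2$ and using dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cap}]
For $-2\le p<q\le n-1$, formula \eqref{eq:ball} in dimension $n+1$ gives $s_n(q)/s_n(p)=b_{n+1}(p,q)$. By \eqref{eq:goal}, every probability measure $\mu$ on $K$ satisfies
\[
R_q(\mu)\le b_{n+1}(p,q)\,R_p(\mu)\le b_{n+1}(p,q)\,\Cp_p(K).
\]
It remains to take the supremum over $\mu$.
\end{proof}

\section{The large $n$ limit: proof of Corollary \ref{co:limit}}\label{sec:large}

Let $\psi=\Gamma'/\Gamma$. Differentiating the logarithm of \eqref{eq:s} in $q$ and integrating from $0$, we obtain
\begin{equation}\label{eq:logs}
\log s_D(q)=\log2+\frac12\int_0^1\Big[\psi\Big(\frac{D-tq}2\Big)-\psi\Big(D-\frac{tq}2\Big)\Big]\,dt .
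\end{equation}
We also introduce, for $-2\le q\le n-2$,
\[
\ell(q)=\int_0^1\frac{dt}{n-1-tq}.
\]
This function is positive and increasing, and it satisfies
\begin{equation}\label{eq:ell}
\ell(q)\le\ell(n-2)=\frac{\log(n-1)}{n-2},\qquad
\ell'(q)=\int_0^1\frac{t\,dt}{(n-1-tq)^2}\le\frac1{2(n-1-q_+)^2}.
\end{equation}

\noindent{\it Step 1: the cost of one dimension.} For $r\ge1/2$ we have
\[
0<-\psi''(r)=2\sum_{k\ge0}\frac1{(r+k)^3}\le\frac2{r^3}+\frac1{r^2}\le\frac5{r^2}.
\]
Let $n-1\le D\le n$ and $-2\le q\le n-2$, so that $D-tq\ge1$ for $0\le t\le1$. Then \eqref{eq:logs} gives
\[
\partial_D\partial_q\log s_D(q)
=\int_0^1t\Big[-\frac18\psi''\Big(\frac{D-tq}2\Big)+\frac14\psi''\Big(D-\frac{tq}2\Big)\Big]\,dt
\le\frac52\,\ell'(q).
\]
We integrate over $D\in[n-1,n]$ and over the exponents between $p$ and $q$. By \eqref{eq:ball},
\[
\log\frac{b_{n+1}(p,q)}{b_n(p,q)}\le\frac52\big(\ell(q)-\ell(p)\big).
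\]
Together with Theorem~\ref{th:cap} and \eqref{eq:ell}, this proves \eqref{eq:error}.

\smallskip
\noindent{\it Step 2: the limit for the ball.} We insert the estimate $|\psi(r)-\log r|\le1/r$ into \eqref{eq:logs} with $D=n-1$, and use $D-tq/2\ge(D-tq)/2$. In view of \eqref{eq:c} and \eqref{eq:ell},
\[
\Big|\log s_{n-1}(q)-\log c\Big(\frac q{n-1}\Big)\Big|\le2\,\ell(q)\le\frac{2\log(n-1)}{n-2}
\]
for all $-2\le q\le n-2$. Since $c$ is continuous and positive, $b_n(p_n,q_n)\to c(\theta_2)/c(\theta_1)$. By \eqref{eq:error}, $\Lambda_n(p_n,q_n)$ has the same limit, which is \eqref{eq:limit}.\hfill\qed

\end{document}
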